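\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\be}{\boldsymbol{e}}
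\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Dom}{\mathrm{D}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{Spectral theory for Maxwell's equations in a multilayer of arbitrary passive materials: generalized Fourier transform and spectral type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional Maxwell equations in a finite stack of plane layers filled with arbitrary homogeneous isotropic passive materials, with or without losses. We construct an explicit generalized Fourier transform for the associated Hamiltonian and determine this operator up to unitary equivalence. Its singular spectrum has exactly two sources: the zeros of the material laws, and the frequencies at which the stack cancels, by pairs of opposite layers, down to an interface between two opposite half-spaces. Singular continuous spectrum can occur, but never for rational laws.
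\end{abstract}

\section{Introduction}

The permittivity $\varepsilon$ and the permeability $\mu$ of a metamaterial depend on the frequency $\zeta$ and may be negative. Causality and passivity require $\zeta\varepsilon$ and $\zeta\mu$ to be Herglotz functions \cite{CJK}. Under this condition, Maxwell's equations are part of a conservative system governed by a self-adjoint Hamiltonian, even when there are losses \cite{Tip,FS,GT}. For layers of ordinary dielectrics, the Hamiltonian is diagonalized by an explicit generalized Fourier transform \cite{Wil,Wed}. It is natural to ask for such a transform in the dispersive case, and to ask which frequencies then trap energy.

Cassier, Hazard and Joly \cite{CHJ1} answered both questions for two-dimensional transverse electric (TE) waves at one interface between the vacuum and a lossless Drude material. They showed that a frequency where both relative coefficients equal $-1$ is an eigenvalue of infinite multiplicity; the corresponding pole of the Green function appears in \cite{GT}. They later proved limiting absorption and limiting amplitude principles for this model \cite{CHJ2}, and Cassier and Joly \cite{CJ} analysed the guided TE waves of a Drude slab. General permittivities are considered by Brown, Dohnal, Plum and Wood \cite{BDPW} and, in three dimensions and for graded half-spaces, by Dohnal, Plum, Schmidt and Wood \cite{DPSW}. These two works study the spectrum of the time-harmonic pencil as a set, for constant $\mu$, and do not give an eigenfunction expansion. In quantum optics, fields near lossy bodies are expanded on scattering modes and medium-assisted modes \cite{Cia}, which correspond to two of the three families below.

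We extend the diagonalization theorem of \cite{CHJ1} to the full three-dimensional system, to any finite number of layers and to all passive laws, with no assumption on the measures that represent them (Theorem \ref{th.diagA}). We then compute the spectral measure of the guided waves (Theorem \ref{th.guided}) and obtain the exact spectral type of the Hamiltonian (Theorem \ref{th.type}). In particular, we characterize the stacks that have an interface resonance. Pendry and Ramakrishna \cite{PR} observed that opposite layers cancel each other optically. We prove that iterating this cancellation is the only way to produce a flat dispersion curve.

Two difficulties are absent from the Drude case. A general law may have no boundary values on the null sets that carry the singular spectrum, and we use Poltoratski's theorem \cite{Pol,JL} to show that it has them where they are needed. Moreover, the guided frequencies are neither smooth nor monotone functions of the wave number, so spectral averaging \cite{SW} applies only where the energy flux along the layers is nonzero. The other points are treated by an almost orthogonality argument.

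Graded or anisotropic layers and the limiting absorption principle are not treated. As in \cite{CHJ1}, the transform leaves out the standing waves located at the zeros of the laws. We determine that part of the Hamiltonian up to unitary equivalence, and explicitly when it is pure point.

Section \ref{s.model} introduces the Hamiltonian and the tools. In \S\ref{s.reduced} we diagonalize the one-dimensional operators obtained at a fixed wave number. In \S\ref{s.full} we integrate over the wave number and return to the evolution problem.

\section{Model and method}\label{s.model}

\subsection{Passive multilayers}

Let $N\ge1$. Points $x_1<\dots<x_N$ divide $\R$ into open intervals $I_0,\dots,I_N$, from left to right. The $j$-th layer is $I_j\times\R^2$, and its thickness is $\ell_j$, with $\ell_0=\ell_N=\infty$. It has permittivity $\varepsilon_j(\zeta)$ and permeability $\mu_j(\zeta)$.

A \emph{Herglotz function} is a holomorphic map of the upper half-plane $\C^+$ into itself. We call it a \emph{law} if $p(\rmi\eta)/(\rmi\eta)$ has a limit in $(0,\infty)$ as $\eta\to+\infty$. Our only assumption is that
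\[
a_j(\zeta):=\zeta\varepsilon_j(\zeta)\quad\text{and}\quad b_j(\zeta):=\zeta\mu_j(\zeta)\quad\text{are laws for }0\le j\le N .
\]
This covers dielectrics, conductors, and the Debye, Drude and generalized Lorentz models with or without damping. For a law $p$ there is a unique finite positive measure $\rho[p]$ such that
\[
-1/p=C_{\rho[p]},\qquad\text{where}\quad C_\nu(\zeta):=\int_\R\frac{\rmd\nu(\xi)}{\xi-\zeta}.
\]
We put $p(\bar\zeta):=\overline{p(\zeta)}$. For real $\lambda$, the notation $p(\lambda)$ means the limit of $p(\lambda+\rmi\eta)$ as $\eta\searrow0$, when it exists in $\C$. The same convention applies to all functions of $\zeta$.

We list the $n=2N+2$ laws $a_j,b_j$ as $p_1,\dots,p_n$, and set $\rho_i:=\rho[p_i]$ and $\rho:=\sum_i\rho_i$. Let
\begin{gather*}
\cN:=\{\lambda\mid \Imag C_\rho(\lambda+\rmi\eta)\to\infty\text{ as }\eta\searrow0\},\\
\Lambda_0:=\{\lambda\mid\text{all }p_i(\lambda)\text{ exist and are nonzero}\},\qquad
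\Lambda_\R:=\{\lambda\in\Lambda_0\mid\text{all }p_i(\lambda)\text{ are real}\}.
\end{gather*}
The set $\cN$ is Lebesgue-null, is disjoint from $\Lambda_0$, and carries the singular part $\rho_{\rm s}$ of $\rho$. For rational laws it is the finite set of their real zeros.

\subsection{The Hamiltonian}

On $L^2(\R^3)^6$, let $M(\bE,\bH):=(\rmi\curl\bH,-\rmi\curl\bE)$, which is self-adjoint on $H(\curl)^2$. Let $Z(\zeta)$ multiply $\bE$ by $a_j(\zeta)$ and $\bH$ by $b_j(\zeta)$ in the $j$-th layer. The time-harmonic Maxwell equations read $(M-Z(\zeta))w=g$. For nonreal $\zeta$, the operator $\Imag Z(\zeta)$ is definite and boundedly invertible, so
\[
G(\zeta):=(M-Z(\zeta))^{-1}
\]
is bounded. The \emph{$i$-th component} of a field is the part on which $Z$ acts as $p_i$, and $\Pi_i$ is the projection on it.

We use the conservative extension of \cite{Tip,FS}, in the variables that diagonalize its material part. A state is a function $f$ of the position and of an internal frequency $\xi$:
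\[
\cH:=\bigoplus_{j=0}^NL^2\big(I_j\times\R^2;\,L^2(\rho[a_j])^3\oplus L^2(\rho[b_j])^3\big).
\]
Let $\Xi$ be multiplication by $\xi$. The electromagnetic field of $f$ is $\Gamma f$, obtained by integrating the $i$-th component against $\rmd\rho_i(\xi)$. Thus $\Gamma^*g$ is $g$ regarded as constant in $\xi$, and $\Gamma(\Xi-\zeta)^{-1}\Gamma^*=-Z(\zeta)^{-1}$. We define
\[
\A:=\Xi+\Gamma^*M\Gamma,\qquad \Dom(\A):=\{f\in\Dom(\Xi)\mid\Gamma f\in\Dom(M)\},\qquad S_\zeta:=-Z(\zeta)\Gamma(\Xi-\zeta)^{-1}.
\]
For a field $w$ and nonreal $z$, set $e_zw:=-Z(z)w/(\xi-z)\in\cH$. Partial fractions give
\begin{equation}\label{eq.S}
S_\zeta\Gamma^*w=w,\qquad S_\zeta e_zw=\frac{Z(\zeta)-Z(z)}{\zeta-z}\,w .
\end{equation}
These formulas also define $S_\lambda$ on such vectors for $\lambda\in\Lambda_0$.

\begin{proposition}\label{p.sa}
The operator $\A$ is self-adjoint, and its resolvent $R(\zeta)$ satisfies
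\begin{equation}\label{eq.res}
\Gamma R(\zeta)=G(\zeta)S_\zeta,\qquad R(\zeta)\Gamma^*g=e_\zeta G(\zeta)g,\qquad\Gamma R(\zeta)\Gamma^*=G(\zeta).
\end{equation}
The vectors $\Gamma^*g$ generate $\cH$, that is, the vectors $R(z)\Gamma^*g$ are total.
\end{proposition}

\begin{proof}
Given $f$, put $w:=G(\zeta)S_\zeta f$ and $U:=(\Xi-\zeta)^{-1}(f-\Gamma^*Mw)$. Then $\Gamma U=Z^{-1}(Mw-S_\zeta f)=w$, so $U\in\Dom(\A)$ and $(\A-\zeta)U=f$. Since $\A$ is symmetric and $\A-\zeta$ is onto for all nonreal $\zeta$, it is densely defined and self-adjoint. If $f=\Gamma^*g$, then $f-\Gamma^*Mw=-\Gamma^*Zw$, which gives (\ref{eq.res}). Finally, $G(z)$ has dense range and the functions $1/(\xi-z)$ are total in each $L^2(\rho_i)$.
\end{proof}

By (\ref{eq.res}) and the Laplace transform, if $\rmd U/\rmd t+\rmi\A U=\Gamma^*(-\boldsymbol J_s,0)$ and $U(0)=0$, then $\Gamma U$ solves Maxwell's equations with source current $\boldsymbol J_s$. For the vacuum, $\rho[a]=\delta_0/\varepsilon_0$. For the Drude law $a=\varepsilon_0(\zeta-\Omega^2/\zeta)$ we have $\rho[a]=(\delta_\Omega+\delta_{-\Omega})/(2\varepsilon_0)$. The unitary substitution $f(\pm\Omega)=\varepsilon_0\bE\mp\rmi\boldsymbol J/\Omega$, with its magnetic analogue, then gives the Hamiltonian of \cite{CHJ1}.

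\subsection{Method of analysis}

A Herglotz function $m$ has finite nonzero boundary values almost everywhere. Its measure, the weak limit of $\pi^{-1}\Imag m(\lambda+\rmi\eta)\,\rmd\lambda$, has absolutely continuous part $\pi^{-1}\Imag m(\lambda)\,\rmd\lambda$. Its singular part is its restriction to the Lebesgue-null set where $\Imag m(\lambda+\rmi\eta)\to\infty$ (see \cite{Tes}). We also need the following result.

\begin{theorem}[Poltoratski \cite{Pol,JL}]\label{th.pol}
If $\nu$ is a finite positive measure and $\phi\in L^1(\nu)$, then $C_{\phi\nu}(\lambda+\rmi\eta)/C_\nu(\lambda+\rmi\eta)\to\phi(\lambda)$ as $\eta\searrow0$, for $\nu_{\rm s}$-a.e.\ $\lambda$.
\end{theorem}

Spectral densities yield a transform through a standard lemma. Inner products are linear in the first argument.

\begin{lemma}\label{l.std}
Let $B$ be self-adjoint with spectral measure $\E$, and let vectors $f_\alpha$ generate the space. Suppose that there are $\hat f_\alpha\in\int^\oplus\fh_\lambda\,\rmd\nu$ with $(\E(\rmd\lambda)f_\alpha,f_\beta)=(\hat f_\alpha(\lambda),\hat f_\beta(\lambda))\,\rmd\nu$, and that a fixed countable subfamily is total in $\fh_\lambda$ for $\nu$-a.e.\ $\lambda$. Then $\phi(B)f_\alpha\mapsto\phi\hat f_\alpha$, for bounded Borel $\phi$, extends to a unitary map which turns $B$ into multiplication by $\lambda$.
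\end{lemma}

\begin{proof}
The map preserves inner products. A vector orthogonal to its range is orthogonal to each $\hat f_\alpha(\lambda)$ almost everywhere, so it vanishes.
\end{proof}

\section{Spectral theory of the reduced Hamiltonians}\label{s.reduced}

\subsection{Reduction to one dimension}

Take the Fourier transform along the layers. Write the wave vector as $\bk=k\be$ with $k>0$, and let $(\be_x,\be,\be')$ be a direct orthonormal frame. Split the field into
\[
\text{TE: }(u,v,h)=(\bE\cdot\be',\,-\rmi\bH\cdot\be,\,\bH\cdot\be_x),\qquad
\text{TM: }(u,v,h)=(\bH\cdot\be',\,\rmi\bE\cdot\be,\,-\bE\cdot\be_x).
\]
On each triple, $M$ acts as the self-adjoint operator
\[
M_k(u,v,h)=(-v'+kh,\;u',\;ku),\qquad\Dom(M_k)=H^1(\R)\times H^1(\R)\times L^2(\R).
\]
We have $Z=\operatorname{diag}(a,b,b)$ in the TE case and $Z=\operatorname{diag}(b,a,a)$ in the TM case, where $a=a_j$ and $b=b_j$ on $I_j$. Proposition \ref{p.sa} applies to $\A_k:=\Xi+\Gamma^*M_k\Gamma$, which acts in a space $\cH_{\rm 1D}$ independent of $k$, and
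\begin{equation}\label{eq.dirint}
\A\simeq\int_{\R^2}^\oplus\big(\A^{\rm TE}_{|\bk|}\oplus\A^{\rm TM}_{|\bk|}\big)\,\rmd\bk .
\end{equation}
We write all formulas for TE waves. For TM waves, exchange $a$ and $b$.

In this section $k>0$ is fixed. We denote by $R$ and $\E$ the resolvent and spectral measure of $\A_k$, and we set $G=(M_k-Z)^{-1}$ and $Q:=(\Imag Z)^{1/2}$. The bracket $\langle w,g\rangle:=\int w\cdot g\,\rmd x$ is bilinear. Let $\cT$ be the space of smooth fields with compact support in $\bigcup_jI_j$, and let $\cT_i:=\Pi_i\cT$. We fix countable sets $\cT_i^0\subset\cT_i$ that are $L^2$-dense in $\Pi_iL^2(-L,L)^3$ for every integer $L$.

\subsection{Resolvent of the reduced Hamiltonian}

Let $\zeta\in\C^+$. The equation $(M_k-Z)\psi=0$ for $\psi=(u,v,h)$ means that $u$ and $v$ are continuous and
\begin{equation}\label{eq.ode}
u'=bv,\qquad v'=(k^2/b-a)u,\qquad h=ku/b .
\end{equation}
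Since $a_jb_j\notin[0,\infty)$, we may set $\theta_j:=(k^2-a_jb_j)^{1/2}$ with $\Real\theta_j>0$, and $q_j:=\theta_j/b_j$. Across a finite layer, $(u,v)^\top$ is multiplied by
\[
T_j:=\begin{pmatrix}\cosh\theta_j\ell_j&q_j^{-1}\sinh\theta_j\ell_j\\ q_j\sinh\theta_j\ell_j&\cosh\theta_j\ell_j\end{pmatrix}.
\]
Let $\psi_\pm=(u_\pm,v_\pm,h_\pm)$ be the solutions with $u_-=\rme^{\theta_0(x-x_1)}$ on $I_0$ and $u_+=\rme^{-\theta_N(x-x_N)}$ on $I_N$. Their Wronskian is
\begin{equation}\label{eq.W}
\cW:=u_+v_--u_-v_+=(q_N,1)\,T_{N-1}\cdots T_1\,(1,q_0)^\top .
\end{equation}
Solutions of (\ref{eq.ode}) satisfy $(\Imag v\bar u)'=-|Q\psi|^2$. Hence
\begin{equation}\label{eq.flux}
\Imag(v_+\bar u_+)(x)=\int_x^\infty|Q\psi_+|^2,\qquad\Imag(v_-\bar u_-)(x)=-\int_{-\infty}^x|Q\psi_-|^2 .
\end{equation}
It follows that $D:=v_+(x_1)/u_+(x_1)-q_0$ satisfies $\Imag D>-\Imag q_0>0$, and that $\cW=-u_+(x_1)D\neq0$. The \emph{Weyl function}
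\[
m_k:=-1/D=u_+(x_1)/\cW
\]
is therefore a Herglotz function. We denote its measure by $\nu_k$. For compactly supported $g=(g_1,g_2,g_3)\in L^2(\R)^3$, substitution shows that
\begin{equation}\label{eq.green}
Gg(x)=\frac1{\cW}\Big(\psi_+(x)\int_{-\infty}^x\psi_-\cdot g+\psi_-(x)\int_x^\infty\psi_+\cdot g\Big)-\Big(0,0,\frac{g_3}{b}\Big).
\end{equation}
We also have the energy identity
\begin{equation}\label{eq.energy}
\Imag(Gg,g)=\|QGg\|^2 .
\end{equation}

\begin{lemma}\label{l.weyl}
There is a vector $f_*$, with spectral measure $\mu_*$, such that $\nu_k=(1+\lambda^2)\mu_*$ and $m_k(\zeta)=c+\zeta\|f_*\|^2+(1+\zeta^2)C_{\mu_*}(\zeta)$ with $c\in\R$.
\end{lemma}

\begin{proof}
Let $g_l:=(l\,\mathbf 1_{(x_1-1/l,x_1)},0,0)$. By (\ref{eq.green}), $G(\zeta)g_l$ converges in $L^2$ and $(G(\zeta)g_l,g_l)\to m_k(\zeta)$ as $l\to\infty$. By (\ref{eq.res}), $R(\rmi)\Gamma^*g_l$ converges to some $f_*$. Passing to the limit in $\Imag(Gg_l,g_l)=\Imag\zeta\,\|R(\zeta)\Gamma^*g_l\|^2$ gives $\Imag m_k(\zeta)=\Imag\zeta\int(1+\lambda^2)|\lambda-\zeta|^{-2}\rmd\mu_*$. This determines $m_k$ up to a real constant.
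\end{proof}

\subsection{Boundary values on the real axis}

Let $\lambda\in\Lambda_0$. Then $\theta_j^2$ converges as $\eta\searrow0$, and so does $\theta_j$, being continuous in $\eta$. Thus $\cW$ and $\psi_\pm$ have boundary values, locally uniformly in $x$. If $\cW(\lambda)=0$, then $\psi_+$ is a nonzero multiple of $\psi_-$, so $u_+(x_1)\ne0$ and $m_k\to\infty$. Consequently, for almost every $\lambda$ we have $\lambda\in\Lambda_0$ and $\cW q_0q_N\ne0$, and (\ref{eq.green}) defines $G(\lambda)$.

\subsubsection{The absolutely continuous part}

For such a $\lambda$, call the half-space $j\in\{0,N\}$ \emph{open} if $\Real\theta_j=0$. This means that $a_j(\lambda)$ and $b_j(\lambda)$ are real with $a_jb_j>k^2$. In that case $Q=0$ on $I_j$ and $-\Imag q_j=|q_j|$. Let $J$ be the set of open half-spaces, put $\psi^0:=\psi_+$ and $\psi^N:=\psi_-$, and define
\[
\fh_{k,\lambda}:=\Big(\bigoplus_{i:\ \Imag p_i(\lambda)>0}\Pi_iL^2(\R)^3\Big)\oplus\C^J,\qquad
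\hat g(\lambda):=\frac1{\sqrt\pi}\Big(QGg,\ \Big(\frac{|q_j|^{1/2}}{\cW}\langle\psi^j,g\rangle\Big)_{j\in J}\Big).
\]

\begin{proposition}\label{p.ac}
For $g,g'\in\cT$, the absolutely continuous part of $(\E(\rmd\lambda)\Gamma^*g,\Gamma^*g')$ is $(\hat g(\lambda),\hat g'(\lambda))\,\rmd\lambda$. For almost every $\lambda$, the vectors $\hat g(\lambda)$ with $g\in\bigcup_i\cT_i^0$ are total in $\fh_{k,\lambda}$.
\end{proposition}

\begin{proof}
By polarization take $g=g'$. The density is the limit of $\pi^{-1}\|QGg\|^2$, by (\ref{eq.res}) and (\ref{eq.energy}). Let $(-L,L)$ contain the interfaces and the support of $g$. The integral of $|QGg|^2$ over $(-L,L)$ passes to the limit. For $x>L$ we have $Gg=c\,\psi_+$ with $c=\langle\psi_-,g\rangle/\cW$. If $\Real\theta_N(\lambda)>0$, the integral over $(L,\infty)$ passes to the limit by dominated convergence. Otherwise the half-space is open, and by (\ref{eq.flux}) this integral equals $-|c|^2|u_+(L)|^2\Imag q_N$, which tends to $|c|^2|q_N|$. The left tail is treated in the same way.

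For $w\in\cT$ we have
\begin{equation}\label{eq.null}
G(\lambda)(M_k-Z(\lambda))w=w,\qquad\langle\psi_\pm,(M_k-Z(\lambda))w\rangle=0 .
\end{equation}
Suppose that $(\phi,c)\in\fh_{k,\lambda}$ is orthogonal to $\hat g(\lambda)$ for all $g\in\bigcup_i\cT_i^0$. By continuity this holds for all $g\in\cT$. By (\ref{eq.null}), $\phi$ is orthogonal to $Q\cT$, so $\phi=0$. Then $c=0$, since $\psi_+$ and $\psi_-$ are linearly independent.
\end{proof}

\subsubsection{The singular part}

For $\lambda\in\Lambda_\R$, let $k_*(\lambda):=\max(0,a_0b_0,a_Nb_N)^{1/2}$. The \emph{guided frequencies} form the Lebesgue-null set
\[
\cG_k:=\{\lambda\in\Lambda_\R\mid k>k_*(\lambda),\ \cW=0\}.
\]
For $\lambda\in\cG_k$, the solution $\psi_-$ is real and decays exponentially at both ends. We define
\[
\sigma_k:=\text{the singular part of }\nu_k\text{, restricted to }\R\setminus\cN .
\]
Let $\nu_*$ be a finite measure with the same null sets as $\E$. Let $\Sigma\supset\cN$ be a Lebesgue-null Borel set that carries its singular part.

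\begin{proposition}\label{p.sing}
{\rm(i)} Every $\rho$-null Borel subset of $\cN$ is $\E$-null.

{\rm(ii)} The measure $\sigma_k$ is equivalent to the restriction of $\nu_*$ to $\Sigma\setminus\cN$, and it is carried by $\cG_k$.

{\rm(iii)} On $\Sigma\setminus\cN$ we have $(\E(\rmd\lambda)\Gamma^*g,\Gamma^*g')=\langle\psi_-,g\rangle\overline{\langle\psi_-,g'\rangle}\,\rmd\sigma_k$ for all $g,g'\in\cT$.
\end{proposition}

\begin{proof}
In Steps 1 to 4, ``a.e.'' refers to $\nu_*$ and $\zeta=\lambda+\rmi\eta$. Let $d(g,g')$ be the density of $(\E(\cdot)\Gamma^*g,\Gamma^*g')$ with respect to $\nu_*$. By (\ref{eq.res}) and Theorem \ref{th.pol}, a.e.\ on $\Sigma$,
\begin{equation}\label{eq.ratio}
|C_{\nu_*}(\zeta)|\to\infty,\qquad (G(\zeta)g,g')/C_{\nu_*}(\zeta)\to d(g,g')(\lambda).
\end{equation}
Let $L_i$ be the set of $\lambda\in\Sigma$ at which $d(g,g)>0$ for some $g\in\cT_i^0$. For a Borel set $T\subset\Sigma$,
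\begin{equation}\label{eq.active}
\Pi_i\Gamma\E(T)=0\iff\nu_*(T\cap L_i)=0 .
\end{equation}
Since the vectors $\Gamma^*g$ generate, the sets $L_i$ cover almost all of $\Sigma$.

\emph{Step 1: the law $p_i$ has real boundary values a.e.\ on $L_i$.} For $g\in\cT_i$ and $g'\in\cT$,
\[
(G(\zeta)M_kg,g')-p_i(\zeta)(G(\zeta)g,g')=(g,g').
\]
Take $g'=g\in\cT_i^0$ and divide by $C_{\nu_*}$. By (\ref{eq.ratio}), $p_i(\lambda)$ exists a.e.\ where $d(g,g)>0$. It is real, because (\ref{eq.energy}) and the Cauchy--Schwarz inequality give $\Imag p_i\le\|g\|^2/|(Gg,g)|\to0$. For general $g\in\cT_i$ and $g'\in\cT$ we then get $d(M_kg,g')=p_i\,d(g,g')$ a.e.\ on $L_i$.

Let $T\subset L_i$ be a bounded set on which $p_i$ is real and bounded. As the vectors $\Gamma^*g'$ generate, $\E(T)\Gamma^*M_kg=p_i(\A_k)\E(T)\Gamma^*g$ for $g\in\cT_i$. Since $\Ran\E(T)\subset\Dom(\A_k)$, we obtain by duality
\begin{equation}\label{eq.local}
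\Pi_iM_k\Gamma f=\Pi_i\Gamma\,p_i(\A_k)f\qquad\text{for }f\in\Ran\E(T).
\end{equation}

\emph{Step 2: zeros of $p_i$.} Suppose in addition that $p_i=0$ on $T$ and that $\rho(T)=0$. By (\ref{eq.local}), $\Pi_i\A_kf=\Xi\Pi_if$ on $\Ran\E(T)$. So $\Pi_i\E(T)$ intertwines the resolvents of $\A_k$ and $\Xi$, and hence their spectral projections. This gives $\Pi_i\E(T)=\mathbf 1_T(\Xi)\Pi_i\E(T)=0$, and $\nu_*(T)=0$ by (\ref{eq.active}).

\emph{Step 3: almost every point of a $\rho$-null set $\Sigma'\subset\Sigma$ belongs to $\Lambda_\R$.} By Steps 1 and 2, up to a null set, $\Sigma'$ is a countable union of bounded sets $T$ with $\nu_*(T)>0$ and the following property. For each $i$, either $T\cap L_i=\varnothing$, or $T\subset L_i$ and both $p_i$ and $1/p_i$ are real and bounded on $T$. In the second case we call $i$ \emph{active}. Some component is active, and we must show that all are. For $f\in\Ran\E(T)$, write $\Gamma f=(u_f,v_f,h_f)$.

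Suppose that in the layer $j$ the component $u$ is inactive and $(v,h)$ is active. Then $u_f=0$ on $I_j$, so the left side of (\ref{eq.local}) for the component $(v,h)$ vanishes. As $b_j(\A_k)$ is invertible on $\Ran\E(T)$, this contradicts (\ref{eq.active}). The opposite case is excluded in the same way, using $a_j$. So each layer is entirely active or entirely inactive.

In an active layer $j$, equation (\ref{eq.local}) gives
\[
u_f'=v_{b_j(\A_k)f},\qquad v_f'=u_{(k^2/b_j-a_j)(\A_k)f}.
\]
The function $y(x):=\sup\{|u_f(x)|+|v_f(x)|\mid f\in\Ran\E(T),\ \|f\|\le1\}$ is bounded, because $\Gamma f=G(\rmi)S_\rmi(\A_k-\rmi)f$. If a neighbouring layer is inactive, all $u_f$ and $v_f$ vanish at the common endpoint $x_*$, by continuity. Then $y(x)\le C|\int_{x_*}^xy|$ on $I_j$, and Gronwall's lemma gives $y=0$ on $I_j$, a contradiction. Hence all layers are active.

Since $\cN\cap\Lambda_\R=\varnothing$, this proves (i). Since $\Sigma\setminus\cN$ is $\rho$-null, almost all of it lies in $\Lambda_\R$.

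\emph{Step 4: the density.} Let $\chi$ solve (\ref{eq.ode}) with $(u,v)(x_1)=(0,-1)$. Comparing Cauchy data at $x_1$ gives $\psi_+/\cW=m_k\psi_-+\chi$. For $\lambda\in\Lambda_\R$, formula (\ref{eq.green}) therefore yields
\[
(G(\zeta)g,g')=m_k(\zeta)\langle\psi_-,g\rangle\langle\psi_-,\overline{g'}\rangle+O(1).
\]
By Lemma \ref{l.weyl} and Theorem \ref{th.pol}, $\nu_k=\beta\nu_*$ for some function $\beta$, and $m_k/C_{\nu_*}\to\beta$ a.e.\ on $\Sigma$. Thus $d(g,g')=\beta\langle\psi_-,g\rangle\langle\psi_-,\overline{g'}\rangle$ a.e.\ on $\Sigma\setminus\cN$. The sets $L_i$ cover almost all of $\Sigma$, so $\beta>0$ a.e.\ there. This proves the equivalence in (ii).

At almost every such point $m_k\to\infty$, so $\cW=0$ and $D\to0$. Since $\Imag D>-\Imag q_0>0$, the limit $q_0$ is real. Hence $\theta_0\ge0$ and $\psi_-$ is real, which proves (iii). As $\psi_+$ is a multiple of $\psi_-$, the number $q_N$ is also real, and $\theta_N\ge0$.

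\emph{Step 5: thresholds carry no mass.} By (iii) and Lemma \ref{l.std}, there is an isometry $U_k:L^2(\sigma_k)\to\cH_{\rm 1D}$ with $U_k^*\Gamma^*g=\langle\psi_-,g\rangle$. Let $T$ be a bounded set of the points obtained in Step 4, on which all $p_i^{\pm1}$ are bounded. For $\phi\in L^2(T,\sigma_k)$, testing against $\cT$ gives
\begin{equation}\label{eq.synth}
\Gamma U_k\phi=\int_T\phi\,\psi_-\,\rmd\sigma_k .
\end{equation}
If $\theta_0=0$ on $T$, take $\phi=1$. The first entry of (\ref{eq.synth}) equals $\sigma_k(T)$ on the half-line $I_0$ and belongs to $L^2$, so $\sigma_k(T)=0$. If $\theta_N=0$ on $T$, then $u_-$ is a nonzero constant on $I_N$, and the choice $\phi=u_-(x_N)$ again gives $\sigma_k(T)=0$. Hence $\sigma_k$ is carried by $\cG_k$.
\end{proof}

\subsection{Diagonalization of the reduced Hamiltonian}

Let $\mathcal D$ be the span of the vectors $\Gamma^*w$ and $e_zw$, with $w\in\cT$ and $z\notin\R$. It is dense in $\cH_{\rm 1D}$. For $f\in\mathcal D$ we define the \emph{absorbed}, \emph{radiated} and \emph{guided} amplitudes
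\begin{equation}\label{eq.F}
\begin{aligned}
\F_k^{\rm a}f(\lambda)&:=\pi^{-1/2}Q(\lambda)\Big[G(\lambda)S_\lambda f+Z(\lambda)^{-1}\big(S_\lambda f-f|_{\xi=\lambda}\big)\Big],\\
\F_k^{\rm r}f(\lambda,j)&:=|q_j/\pi|^{1/2}\,\cW^{-1}\langle\psi^j,S_\lambda f\rangle\qquad(j\in J),\\
\F_k^{\rm g}f(\lambda)&:=\langle\psi_-,S_\lambda f\rangle\qquad(\lambda\in\cG_k).
\end{aligned}
\end{equation}

\begin{theorem}\label{th.diagAk}
For every $k>0$, the map $\F_k:=(\F_k^{\rm a},\F_k^{\rm r},\F_k^{\rm g})$ extends to a partial isometry from $\cH_{\rm 1D}$ onto
\[
\hat\cH_k:=\int_\R^\oplus\fh_{k,\lambda}\,\rmd\lambda\ \oplus\ L^2(\sigma_k),
\]
with initial space $\Ran\E(\R\setminus\cN)$. For every Borel function $\phi$, we have $\phi(\A_k)\E(\R\setminus\cN)=\F_k^*\,\phi(\lambda)\,\F_k$.
\end{theorem}

\begin{proof}
The range of $\E(\R\setminus\cN)$ is the orthogonal sum of the absolutely continuous subspace and $\Ran\E(\Sigma\setminus\cN)$. Apply Lemma \ref{l.std} on these two subspaces, using Propositions \ref{p.ac} and \ref{p.sing}. This gives a partial isometry $\F_k$ with the stated properties which agrees with (\ref{eq.F}) on $\Gamma^*\cT$.

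Now let $f=e_zw$. By (\ref{eq.res}), $f=R(z)\Gamma^*g$ with
\[
g=(M_k-Z(z))w=(M_k-Z(\lambda))w+(\lambda-z)S_\lambda f .
\]
So $\F_kf=(\lambda-z)^{-1}\F_k\Gamma^*g$. By (\ref{eq.null}), the term $(M_k-Z(\lambda))w$ contributes only $\pi^{-1/2}Qw/(\lambda-z)$, to the absorbed amplitude. Finally, $w/(\lambda-z)=Z(\lambda)^{-1}(S_\lambda f-f|_{\xi=\lambda})$ by (\ref{eq.S}). This gives (\ref{eq.F}).
\end{proof}

\begin{remark}
For lossless rational laws, $\F_k^{\rm a}=0$, and $\langle\psi,S_\lambda f\rangle$ is the inner product of $f$ with the generalized eigenfunction $-Z(\lambda)\bar\psi/(\xi-\lambda)$. For TE waves at a vacuum--Drude interface, the sets where $J$ is constant and nonempty are the two-dimensional spectral zones of {\rm\cite{CHJ1}}. After integration over the wave number, one recovers the transform of {\rm\cite{CHJ1}} up to a unitary change of basis in each fibre.
\end{remark}

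\section{Spectral theory of the full Hamiltonian and the evolution problem}\label{s.full}

\subsection{Generalized Fourier transform for $\A$}

The functions in (\ref{eq.F}) are Borel in $(k,\lambda)$. The family $\sigma_k$ is measurable, since it is the restriction of $\nu_k$ to the sections of a Borel set. Let $\F$ be the Fourier transform along the layers, followed by the splitting into polarizations and by $\F^{\rm TE}_{|\bk|}\oplus\F^{\rm TM}_{|\bk|}$.

\begin{theorem}\label{th.diagA}
Let $\PP:=\mathbf 1_{\R\setminus\cN}(\A)$ and $\hat\cH:=\int_{\R^2}^\oplus\big(\hat\cH^{\rm TE}_{|\bk|}\oplus\hat\cH^{\rm TM}_{|\bk|}\big)\rmd\bk$. Then $\F^*\F=\PP$ and $\F\F^*=\mathrm{Id}_{\hat\cH}$, and for every Borel function $\phi$,
\[
\phi(\A)\PP=\F^*\,\phi(\lambda)\,\F .
\]
\end{theorem}

\begin{proof}
The functional calculus commutes with the direct integral (\ref{eq.dirint}), by \cite[Theorem XIII.85]{RS}. Apply Theorem \ref{th.diagAk} in each fibre.
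\end{proof}

\subsection{The guided part of the spectral space}

The measures $\sigma_k$ may be singular continuous. We now compute $\sigma_k(\rmd\lambda)\,\rmd k$. For this we regard $\cW$ as a real-analytic function of $(k,p)$, where $p=(p_1,\dots,p_n)$ is real with nonzero entries and $k>k_*$. We distinguish the zeros of $k\mapsto\cW(k,p)$ by their order.

\subsubsection{Zeros of infinite order}

Given $p$, call two layers $j$ and $l$ \emph{opposite} if $(a_j,b_j)=-(a_l,b_l)$. A \emph{cancellation} takes two adjacent opposite layers, not both half-spaces, and removes from each the smaller of their two thicknesses. A layer of thickness zero is deleted, and a half-space remains a half-space.

\begin{definition}
The set $\cP$ of \emph{cancelling frequencies} consists of the $\lambda\in\Lambda_\R$ for which some sequence of cancellations reduces the stack $p(\lambda)$ to two opposite half-spaces.
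\end{definition}

The empty sequence is allowed. The set $\cP$ is the same for both polarizations.

\begin{lemma}\label{l.flat}
For $\lambda\in\Lambda_\R$, the function $\cW(\cdot,p(\lambda))$ vanishes identically on $(k_*,\infty)$ if and only if $\lambda\in\cP$.
\end{lemma}

\begin{proof}
The system (\ref{eq.ode}) for $(u,v)$ is odd in $(a,b)$. So opposite layers of equal thickness have inverse transfer matrices. Moreover, $(1,q_0)^\top$ is an eigenvector of the transfer matrix of any layer opposite to the layer $0$, and $(q_N,1)$ is likewise a left eigenvector for any layer opposite to the layer $N$. By (\ref{eq.W}), a cancellation multiplies $\cW$ by a nonzero factor.

Each cancellation lowers the number of layers, so we may cancel until this is no longer possible. If two opposite half-spaces remain, then $\cW=q_0+q_1\equiv0$. Otherwise no two adjacent layers of the reduced stack are opposite. As $k\to\infty$, we have the convergent expansion
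\[
q_j+q_{j+1}=k\Big(\frac1{b_j}+\frac1{b_{j+1}}\Big)-\frac{a_j+a_{j+1}}{2k}+O(k^{-3}),
\]
so $|q_j+q_{j+1}|\ge c/k$ with $c>0$. Also $\rme^{-\theta_j\ell_j}T_j=(2q_j)^{-1}(1,q_j)^\top(q_j,1)+O(k\rme^{-2k\ell_j})$. Therefore
\[
\cW\prod_{j=1}^{N-1}\rme^{-\theta_j\ell_j}=\frac{\prod_{j=0}^{N-1}(q_j+q_{j+1})}{\prod_{j=1}^{N-1}2q_j}+O(\rme^{-c'k})
\]
with $c'>0$. This is nonzero for large $k$.
\end{proof}

For a set $\gamma$ of pairs of layers, let $\cP_\gamma$ be the set of $\lambda\in\cP$ at which the opposite pairs, adjacent or not, are exactly those of $\gamma$. Summing over the nonempty $\cP_\gamma$, put
\begin{equation}\label{eq.tau}
\tau:=\sum_\gamma\mathbf 1_{\cP_\gamma}\,\rho[s_\gamma],\qquad\text{where}\quad s_\gamma:=\sum_{\{j,l\}\in\gamma}(a_j+a_l+b_j+b_l).
\end{equation}
At a cancelling frequency every layer is opposite to another one. So $s_\gamma=\sum_in_ip_i$ with all $n_i\ge1$, and $s_\gamma(\lambda)=0$ on $\cP_\gamma$.

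We compare $\sigma_k$ with $\tau$ through an embedding property, in the spirit of Clark's theory \cite{Cla}. Let $\cR$ be the span of the functions $1/(\xi-z)$ with $z\notin\R$. It is dense in $C_0(\R)$. For a law $p$, put
\[
e^p_z:=-\frac{p(z)}{\xi-z},\qquad S^p_\zeta\phi:=(\phi,e^p_{\bar\zeta})_{L^2(\rho[p])}=\frac{C_{\phi\rho[p]}(\zeta)}{C_{\rho[p]}(\zeta)},\qquad\text{so that}\quad S^p_\zeta e^p_z=\frac{p(\zeta)-p(z)}{\zeta-z}.
\]
A finite measure $\nu$ is \emph{admissible} for $p$ if $p(\lambda)$ exists and is real $\nu$-a.e., and if
\[
\int|S^p_\lambda\phi|^2\,\rmd\nu(\lambda)\le C\|\phi\|^2_{L^2(\rho[p])}\qquad\text{for all }\phi\in\cR .
\]
A $\sigma$-finite measure is \emph{regular} if it is carried by countably many Borel sets, on each of which it is admissible for all the $p_i$. Regularity passes to absolutely continuous measures, by splitting according to the size of the density.

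\begin{lemma}\label{l.reg}
{\rm(i)} Let $s=\sum_in_ip_i$ with all $n_i\ge1$. A $\sigma$-finite measure $\nu$ carried by $\{s(\lambda)=0\}$ is regular if and only if $\nu\ll\rho[s]$.

{\rm(ii)} A $\sigma$-finite measure $\nu$ carried by $\cG_k$ is regular if and only if $\nu\ll\sigma_k$.
\end{lemma}

\begin{proof}
(i) The inner products $(e^p_z,e^p_{z'})$ are linear in $p$. So $V:e^s_z\mapsto(\sqrt{n_i}\,e^{p_i}_z)_i$ extends to an isometry from $L^2(\rho[s])$ into $\bigoplus_iL^2(\rho_i)$. Given $\phi\in\cR$, place $\phi/\sqrt{n_i}$ in the $i$-th summand and let $\tilde\phi$ be its image under $V^*$. Then $\|\tilde\phi\|\le\|\phi\|_{L^2(\rho_i)}$ and $S^s_\zeta\tilde\phi=S^{p_i}_\zeta\phi$. By Theorem \ref{th.pol}, $S^{p_i}_\zeta\phi\to\tilde\phi(\lambda)$ for $\rho[s]_{\rm s}$-a.e.\ $\lambda$. Taking $\phi=e_z^{p_i}$ shows that $p_i(\lambda)$ exists there, and it is real since $\Imag p_i\le\Imag s\to0$. So $\rho[s]_{\rm s}$ is admissible for each $p_i$. As $\{s(\lambda)=0\}$ is Lebesgue-null, $\nu\ll\rho[s]$ implies that $\nu$ is regular.

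For the converse we may assume that $\nu$ is admissible for all $p_i$. Let $\phi=\sum_lc_le^s_{z_l}$ and $\phi_i:=\sum_lc_le^{p_i}_{z_l}$. Where $s(\lambda)=0$ we have $\phi(\lambda)=S^s_\lambda\phi=\sum_in_iS_\lambda^{p_i}\phi_i$. Hence
\[
\|\phi\|^2_{L^2(\nu)}\le C\sum_in_i\|\phi_i\|^2_{L^2(\rho_i)}=C\|\phi\|^2_{L^2(\rho[s])},
\]
and the density of $\cR$ in $C_0(\R)$ gives $\nu\le C\rho[s]$.

(ii) For $g\in\cT_i^0$ and $\phi\in\cR$, Theorem \ref{th.diagAk} applied to $f=g(x)\phi(\xi)$ gives
\[
\int|\langle\psi_-,g\rangle|^2\,|S_\lambda^{p_i}\phi|^2\,\rmd\sigma_k\le\|g\|^2\|\phi\|^2_{L^2(\rho_i)} .
\]
So $\sigma_k$ is admissible for $p_i$ on bounded sets where $|\langle\psi_-,g\rangle|$ is bounded below. By (\ref{eq.ode}) we have $\Pi_i\psi_-\neq0$, so countably many such sets cover $\cG_k$. Hence $\sigma_k$ is regular.

For the converse we may assume that $\nu$ is admissible for all $p_i$ and that $\|\psi_-\|_{L^2}$ is bounded $\nu$-a.e. Let $g\in\cT$ and $w:=G(z)g$. Since $M_k\psi_-=Z(\lambda)\psi_-$, formulas (\ref{eq.S}) and (\ref{eq.res}) give
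\[
\langle\psi_-,S_\lambda R(z)\Gamma^*g\rangle=\frac{\langle\psi_-,(M_k-Z(z))w\rangle}{\lambda-z}=\frac{\langle\psi_-,g\rangle}{\lambda-z}.
\]
So for $\phi\in\cR$, the vector $f:=\phi(\A_k)\Gamma^*g$ satisfies $\langle\psi_-,S_\lambda f\rangle=\phi(\lambda)\langle\psi_-,g\rangle$. For each $x$, the entries of $f(x,\cdot)$ lie in $\cR$. The Cauchy--Schwarz inequality in $x$ and admissibility then give
\[
\int|\phi|^2\,|\langle\psi_-,g\rangle|^2\,\rmd\nu\le C\|\phi(\A_k)\Gamma^*g\|^2 .
\]
Letting $g$ run over $\bigcup_i\cT_i^0$, we get $\nu\ll\nu_*$. Since $\cG_k$ is Lebesgue-null and disjoint from $\cN$, Proposition \ref{p.sing}(ii) gives $\nu\ll\sigma_k$.
\end{proof}

\subsubsection{Zeros of finite order}

Near a zero $(k^0,p^0)$ of $\cW$, we have $u_+(x_1)\ne0$. So $D=-\cW/u_+(x_1)$ is real-analytic in $(k,p)$ and has the same zeros as $\cW$. Let $\psi=(u,v,h)$ be equal to $\psi_-$ for $x<x_1$ and to $\psi_+/u_+(x_1)$ for $x>x_1$. It is an analytic $L^2$-valued function of $(k,p)$. At $x_1$ we have $u=1$, and $v$ jumps by $D$.

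Mark with a tilde the same objects at a second point $(\tilde k,\tilde p)$. By (\ref{eq.ode}),
\[
(u\tilde v-v\tilde u)'=(a-\tilde a)u\tilde u+(b-\tilde b)(v\tilde v+h\tilde h)-(k-\tilde k)(u\tilde h+h\tilde u).
\]
Integrating over $\R\setminus\{x_1\}$ gives
\begin{equation}\label{eq.twopoint}
D-\tilde D=\sum_{i=1}^n(p_i-\tilde p_i)\,c_i-(k-\tilde k)\,c_0,\qquad c_i:=\langle\Pi_i\psi,\tilde\psi\rangle,\quad c_0:=\int(u\tilde h+h\tilde u)\,\rmd x .
\end{equation}
When the two points coincide, $c_i>0$ for $i\ge1$, and
\begin{equation}\label{eq.dk}
-\partial_kD=c_0=2k\int_\R\frac{u^2}{b}\,\rmd x .
\end{equation}
This is proportional to the energy flux along the layers, and it can vanish when $b$ changes sign.

\begin{lemma}\label{l.mult}
For all but countably many $k$, the measure $\sigma_k$ gives no mass to the set of $\lambda\in\cG_k$ such that $k$ is a zero of $\cW(\cdot,p(\lambda))$ of finite order $r\ge2$.
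\end{lemma}

\begin{proof}
Fix $r\geq2$ and a zero $(k^0,p^0)$ of order $r$. By the implicit function theorem for $\partial_k^{r-1}D$, the zeros of order $r$ near $(k^0,p^0)$ lie on an analytic graph $k=\kappa(p)$. Write $\kappa(p)-\kappa(\tilde p)=\sum_i\kappa_i(p,\tilde p)(p_i-\tilde p_i)$ with $\kappa_i$ analytic. Put $t_i:=\kappa_ic_0/c_i$, with $c_0$ and $c_i$ evaluated at the points $(\kappa(p),p)$ and $(\kappa(\tilde p),\tilde p)$. If both points are zeros of $D$, then (\ref{eq.twopoint}) reads
\begin{equation}\label{eq.rel}
\sum_i(p_i-\tilde p_i)\,c_i\,(1-t_i)=0 .
\end{equation}
By (\ref{eq.dk}), $t_i(p^0,p^0)=0$. Hence we can choose $\delta>0$ so small that
\[
t_i=\sum_{\alpha,\alpha'}t_{i\alpha\alpha'}(p-p^0)^\alpha(\tilde p-p^0)^{\alpha'},\qquad\sum_{i,\alpha,\alpha'}|t_{i\alpha\alpha'}|\,\delta^{|\alpha|+|\alpha'|}\le\frac12 .
\]
Fix an integer $L$, and let $B_k$ be the set of $\lambda\in\cG_k\cap[-L,L]$ with $|p(\lambda)-p^0|_\infty<\delta$ and $\kappa(p(\lambda))=k$. These sets are pairwise disjoint. The zeros of order $r$ are covered by countably many neighbourhoods of the above kind, so it suffices to show that $\sigma_k(B_k)>0$ for only countably many $k$.

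Let $k\ne\tilde k$. Let $U$ and $\tilde U$ be the restrictions of the isometries $U_k$ and $U_{\tilde k}$ to $L^2(B_k,\sigma_k)$ and $L^2(B_{\tilde k},\sigma_{\tilde k})$. We write $\lambda$ and $\tilde\lambda$ for the variables in these spaces, with $p=p(\lambda)$ and $\tilde p=p(\tilde\lambda)$, and identify functions with multiplication operators. Put $X_i:=\tilde U^*\Pi_iU$, so that $\|X_i\|\le1$ and $\sum_iX_i=\tilde U^*U$.

For $f=U\phi$, formula (\ref{eq.synth}) and the definition of $\A_k$ give
\[
\Gamma f=\int\phi\,\psi\,\rmd\sigma_k,\qquad\Xi f=U(\lambda\phi)-\Gamma^*\int\phi\,Z(\lambda)\psi\,\rmd\sigma_k .
\]
The same holds for $\tilde f=\tilde U\tilde\phi$. Insert these expressions in the identity $(\Pi_i\Xi f,\tilde f)=(\Pi_if,\Xi\tilde f)$. We find that $X_i\lambda-\tilde\lambda X_i$ is the integral operator with kernel $(p_i-\tilde p_i)c_i$. Now define
\[
Y:=\sum_iX_i-\sum_{i,\alpha,\alpha'}t_{i\alpha\alpha'}(\tilde p-p^0)^{\alpha'}X_i\,(p-p^0)^\alpha .
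\]
The kernel of $Y\lambda-\tilde\lambda Y$ is the left side of (\ref{eq.rel}), so $Y\lambda=\tilde\lambda Y$. Therefore $Y=Y\mathbf 1_{B_k}(\lambda)=\mathbf 1_{B_k}(\tilde\lambda)Y=0$, because $B_k\cap B_{\tilde k}=\varnothing$. It follows that $\|\tilde U^*U\|\le1/2$.

Thus unit vectors taken in the ranges of $U$ and $\tilde U$ are at distance at least $1$. Since $\cH_{\rm 1D}$ is separable, only countably many of these ranges are nonzero.
\end{proof}

For $\lambda\in\Lambda_\R$, let $\cK(\lambda)$ be the set of simple zeros of $\cW(\cdot,p(\lambda))$ in $(k_*(\lambda),\infty)$. For other $\lambda$, let $\cK(\lambda)$ be empty.

\begin{theorem}\label{th.guided}
For each polarization, as measures on $(0,\infty)\times\R$,
\begin{equation}\label{eq.guided}
\sigma_k(\rmd\lambda)\,\rmd k=\sum_{\kappa\in\cK(\lambda)}\frac{\delta_\kappa(\rmd k)\,\rmd\lambda}{\big|2\kappa\int u_-^2\,b^{-1}\,\rmd x\big|}+\mathbf 1_{\cP}(\lambda)\,\sigma_k(\rmd\lambda)\,\rmd k .
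\end{equation}
For every $k>0$, the measure $\mathbf 1_\cP\sigma_k$ is equivalent to the restriction of $\tau$ to $\{k_*(\lambda)<k\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{l.flat}, $\cP\cap\cG_k=\cP\cap\{k_*<k\}$. On $\cP_\gamma\cap\cG_k$, Lemma \ref{l.reg} shows that a measure is absolutely continuous with respect to $\sigma_k$ if and only if it is so with respect to $\rho[s_\gamma]$. This proves the last statement.

By Proposition \ref{p.sing}(ii) and Lemmas \ref{l.flat} and \ref{l.mult}, it remains to compute the measure on the set of simple zeros. Let $(k^0,p^0)$ be one. There are a compact interval $K$ and a complex polydisc $B$ centred at $p^0$ such that, on $K\times B$,
\[
-\frac1{D(k,p)}=-\frac{1}{\partial_kD(\kappa(p),p)\,(k-\kappa(p))}+H(k,p).
\]
Here $\kappa$ and $H$ are bounded, analytic and real for real arguments, and $\kappa$ maps the real points of $B$ into the interior of $K$. Let $T:=\{\lambda\in\Lambda_\R\mid p(\lambda)\in B\}$.

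The Herglotz function $\Phi:=\int_Km_k\,\rmd k$ has measure $\int_K\nu_k\,\rmd k$. For $\lambda\in T$ and small $\eta$, the number $\kappa(p(\lambda+\rmi\eta))$ is not real, since $D\neq0$ for $\zeta\in\C^+$. It tends to an interior point of $K$. So $\int_K(k-\kappa)^{-1}\rmd k$ has bounded real part, and its imaginary part tends to $\pm\pi$. Since $\Imag\Phi>0$, we get
\[
\Imag\Phi(\lambda+\rmi\eta)\to\pi/|\partial_kD(\kappa(p(\lambda)),p(\lambda))| .
\]
This limit is finite at every point of $T$. Hence $\int_K\nu_k\,\rmd k=\rmd\lambda/|\partial_kD|$ on $T$.

For $k\in K$, the finite boundary values of $m_k$ on $T$ are real, and $T\cap\cN=\varnothing$. So $\nu_k=\sigma_k$ on $T$, and this measure is carried by $\{\kappa(p(\lambda))=k\}$. With (\ref{eq.dk}), this proves (\ref{eq.guided}) on $K\times T$. Countably many such sets cover all simple zeros.
\end{proof}

\subsection{Spectrum of $\A$}

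Let $\Lambda$ be the set of $\lambda\in\Lambda_0$ at which at least one of the following holds:
\begin{itemize}
\item absorption: $\Imag p_i(\lambda)>0$ for some $i$;
\item radiation: $\lambda\in\Lambda_\R$ and $k_*(\lambda)>0$;
\item guiding: $\cK^{\rm TE}(\lambda)\cup\cK^{\rm TM}(\lambda)\ne\varnothing$.
\end{itemize}

\begin{theorem}\label{th.type}
The Hamiltonian $\A$ is unitarily equivalent to the direct sum of infinitely many copies of multiplication by $\lambda$ in
\[
L^2\big(\R,\ \mathbf 1_\Lambda\,\rmd\lambda+\rho_{\rm s}+\tau\big),
\]
where $\tau$ is the singular measure defined in {\rm(\ref{eq.tau})}.
\end{theorem}

\begin{proof}
Apply Theorems \ref{th.diagA} and \ref{th.guided}, and exchange the integrations in $\bk$ and $\lambda$. Off $\cP$, the space $\hat\cH$ becomes a direct integral over $\rmd\lambda$. Its fibre is the sum, over both polarizations, of $\int^\oplus\fh_{|\bk|,\lambda}\,\rmd\bk$ and of one copy of $L^2$ of the circle $|\bk|=\kappa$ for each $\kappa\in\cK(\lambda)$. For almost every $\lambda$, this fibre is infinite-dimensional if $\lambda\in\Lambda$ and zero otherwise. On $\cP$ we obtain a direct integral over $\tau$ with the infinite-dimensional fibres $L^2(\{|\bk|>k_*(\lambda)\})^2$.

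On $\cN$, the spectral measure of $\A$ is absolutely continuous with respect to $\rho_{\rm s}$, by Proposition \ref{p.sing}(i). Conversely, consider the states $f=\phi(\xi)\nabla\chi$ in the $i$-th component, with $\chi$ smooth and compactly supported in the corresponding layer. They satisfy $M\Gamma f=0$, so their closed span reduces $\A$, which acts there as $\Xi$. Thus $\A$ contains infinitely many copies of multiplication by $\lambda$ in $L^2(\rho_i)$, for each $i$. On $\cN$ it therefore has type $\rho_{\rm s}$ and uniform infinite multiplicity.
\end{proof}

For a law $p$, let $p'(\lambda):=\lim_{\eta\searrow0}\Imag p(\lambda+\rmi\eta)/\eta\in(0,\infty]$. It is classical that $\rho[p]$ has an atom at $\lambda$ exactly when $p(\lambda)=0$ and $p'(\lambda)<\infty$ (see \cite{Tes}).

\begin{corollary}\label{c.spec}
{\rm(i)} A real $\lambda$ is an eigenvalue of $\A$ if and only if either $p_i(\lambda)=0$ and $p_i'(\lambda)<\infty$ for some $i$, or $\lambda\in\cP$ and $p_i'(\lambda)<\infty$ for all $i$. Every eigenvalue has infinite multiplicity.

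{\rm(ii)} If the laws are rational, then $\A$ has no singular continuous spectrum, and its eigenvalues form the finite set $\cN\cup\cP$.

{\rm(iii)} If both half-spaces are filled with the same material, then $\A$ is purely absolutely continuous on $\Ran\PP$, whatever the laws and the intermediate layers.

{\rm(iv)} There is an interface between the vacuum and a passive material for which $\A$ has singular continuous spectrum on $\Ran\PP$.
\end{corollary}

\begin{proof}
Statement (i) lists the atoms of $\rho_{\rm s}+\tau$, since $s_\gamma'=\sum_in_ip_i'$. On $\cP$ we have $a_N=-a_0\neq0$. So $\cP$ is finite for rational laws and empty if $a_N\equiv a_0$, which gives (ii) and (iii).

For (iv), take units in which $a_0=b_0=\zeta$. Let $\nu$ be an even, compactly supported, singular continuous measure of mass $1/2$. Then $-1/C_\nu$ is a law with leading term $2\zeta$, so $a_1=b_1:=-1/C_\nu-\zeta$ is a law. For $\nu$-a.e.\ $\lambda$ we have $a_1(\lambda)=-\lambda\neq0$, so $\lambda\in\cP$. Here $s_\gamma=-2/C_\nu$, and therefore $\tau=\nu/2$.
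\end{proof}

\begin{remark}
If $\rho_{\rm s}$ is purely atomic, the kernel of $\PP$ is a sum of eigenspaces, and these are explicit. Indeed, $\A f=\lambda f$ means that $w=\Gamma f\in\Dom(M)$ and $(\xi-\lambda)f=-Mw$. In the $i$-th component there are three cases.
\begin{itemize}
\item If $\rho_i(\{\lambda\})>0$, then $Mw=0$ and $f=w\,\mathbf 1_{\{\xi=\lambda\}}/\rho_i(\{\lambda\})$.
\item If $\int(\xi-\lambda)^{-2}\rmd\rho_i<\infty$, then $w=-C_{\rho_i}(\lambda)Mw$ and $f=-Mw/(\xi-\lambda)$.
\item Otherwise $w=Mw=0$ and $f=0$.
\end{itemize}
Conversely, every nonzero $w\in\Dom(M)$ that satisfies these conditions yields an eigenvector.
\end{remark}

\subsection{The evolution problem}

For $U_0\in\Ran\PP$, the free evolution is $U(t)=\F^*\rme^{-\rmi\lambda t}\F U_0$. Its electromagnetic field is given by the expansion
\[
(\Gamma U(t),g)=(\rme^{-\rmi\lambda t}\F U_0,\F\Gamma^*g)_{\hat\cH}
\]
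on the absorbed, radiated and guided modes (\ref{eq.F}).

Now let $\rmd U/\rmd t+\rmi\A U=\rme^{-\rmi\omega t}f$ with $U(0)=0$ and $f\in\Ran\PP$. Then
\[
U(t)=\F^*\phi_t(\lambda)\F f,\qquad\phi_t(\lambda):=\int_0^t\rme^{-\rmi\lambda(t-t')}\rme^{-\rmi\omega t'}\,\rmd t' .
\]
We have $|\phi_t|/t\le1$ and $|\phi_t|/t\to\mathbf 1_{\{\omega\}}$, so $\|U(t)\|/t\to\|\mathbf 1_{\{\omega\}}(\A)f\|$ as $t\to\infty$. By Corollary \ref{c.spec}, the linear growth found in \cite{CHJ1} occurs for some such $f$ if and only if $\omega\in\cP$ and all $p_i'(\omega)$ are finite.

For rational laws this depends only on the cancellation rule. Insert one coating between two half-spaces that are opposite at the frequency $\omega$. However thin it is, the resonance disappears, unless the coating has the same coefficients at $\omega$ as one of the half-spaces. Two adjacent coatings of equal thickness that are opposite at $\omega$ always preserve it.

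\begin{thebibliography}{99}
\bibitem{BDPW} M. Brown, T. Dohnal, M. Plum and I. Wood, Spectrum of the Maxwell equations for a flat interface between homogeneous dispersive media, arXiv:2206.02037.
\bibitem{CHJ1} M. Cassier, C. Hazard and P. Joly, Spectral theory for Maxwell's equations at the interface of a metamaterial. Part I: Generalized Fourier transform, Comm. Partial Differential Equations 42 (2017), arXiv:1610.03021.
\bibitem{CHJ2} M. Cassier, C. Hazard and P. Joly, Spectral theory for Maxwell's equations at the interface of a metamaterial. Part II: Limiting absorption, limiting amplitude principles and interface resonance, Comm. Partial Differential Equations 47 (2022), arXiv:2110.06579.
\bibitem{CJ} M. Cassier and P. Joly, An operator approach to the analysis of electromagnetic wave propagation in dispersive media. Part 2: transmission problems, arXiv:2504.00235.
\bibitem{CJK} M. Cassier, P. Joly and M. Kachanovska, Mathematical models for dispersive electromagnetic waves: an overview, Comput. Math. Appl. 74 (2017), arXiv:1703.05178.
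\bibitem{Cia} A. Ciattoni, Quantum electrodynamics of lossy magnetodielectric samples in vacuum: modified Langevin noise formalism, arXiv:2404.04977.
\bibitem{Cla} D. N. Clark, One dimensional perturbations of restricted shifts, J. Analyse Math. 25 (1972), 169--191.
\bibitem{DPSW} T. Dohnal, M. Plum, K. M. Schmidt and I. Wood, Spectrum of the Maxwell equations for a flat interface between non-homogeneous dispersive media in 2D and 3D, arXiv:2606.04224.
\bibitem{FS} A. Figotin and J. H. Schenker, Spectral theory of time dispersive and dissipative systems, J. Stat. Phys. 118 (2005), 199--263.
\bibitem{GT} B. Gralak and A. Tip, Macroscopic Maxwell's equations and negative index materials, J. Math. Phys. 51 (2010), 052902.
\bibitem{JL} V. Jak\v si\'c and Y. Last, A new proof of Poltoratskii's theorem, J. Funct. Anal. 215 (2004), 103--110.
\bibitem{PR} J. B. Pendry and S. A. Ramakrishna, Focusing light using negative refraction, J. Phys. Condens. Matter 15 (2003), arXiv:cond-mat/0310327.
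\bibitem{Pol} A. G. Poltoratski, Boundary behavior of pseudocontinuable functions, Algebra i Analiz 5 (1993), 189--210.
\bibitem{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics IV, Academic Press, 1978.
\bibitem{SW} B. Simon and T. Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians, Comm. Pure Appl. Math. 39 (1986), 75--90.
\bibitem{Tes} G. Teschl, Mathematical Methods in Quantum Mechanics, 2nd ed., American Mathematical Society, 2014.
\bibitem{Tip} A. Tip, Linear absorptive dielectrics, Phys. Rev. A 57 (1998), 4818--4841.
\bibitem{Wed} R. Weder, Spectral and Scattering Theory for Wave Propagation in Perturbed Stratified Media, Springer, 1991.
\bibitem{Wil} C. H. Wilcox, Sound Propagation in Stratified Fluids, Springer, 1984.
\end{thebibliography}

\end{document}
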